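\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{bsq}{Questions of Bengtsson and Senovilla}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}
\newenvironment{enumeratei}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Cores of black holes]{Cores of Black Holes and Marginally Trapped Tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the minimal regions which meet every closed trapped surface of a spacetime, called cores by Bengtsson and Senovilla. We prove, without symmetry, that every marginally trapped tube satisfying a global causal condition and a nondegeneracy condition bounds a core, and we prove a local converse for dynamical horizons. In particular, cores do not select a preferred horizon, even in the Vaidya spacetime.
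\end{abstract}
\maketitle

\section{Introduction}

Since the singularity theorem of Penrose~\cite{Pen}, closed trapped surfaces have been the basic tool for detecting a black hole. They also suggest a definition of its boundary which, unlike the event horizon, does not refer to the infinite future. Following Hayward~\cite{Hay} and Ashtekar--Krishnan~\cite{AK}, one takes the boundary to be a hypersurface foliated by marginally trapped surfaces. Such a hypersurface is called a marginally trapped tube, or a dynamical horizon if it is spacelike.

The weakness of this definition is that a single black hole contains many such tubes; see Andersson--Mars--Simon~\cite{AMS1} and Ashtekar--Galloway~\cite{AG}. Bengtsson and Senovilla~\cite{BS} proposed to choose among them by asking which part of the spacetime has to be removed in order to destroy all closed trapped surfaces.

\begin{defn} \label{de:core}
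A closed connected subset $Z$ of a spacetime $M$ is an \emph{obstacle} if it meets every closed trapped surface and $M \setminus Z$ is connected. A \emph{core} is an obstacle which contains no smaller obstacle.
\end{defn}

The connectedness of $M\setminus Z$ is our form of a technical clause in \cite{BS}; see Remark~\ref{re:def}. In spherical symmetry, with area radius $r$ and mass function $m$, Bengtsson and Senovilla showed that $\{r \le 2m\}$ is a core. Its boundary is the spherically symmetric marginally trapped tube. This led to the following questions; see \cite{BS}, \cite[Section 3]{S1}, and \cite{S2}.

\begin{bsq} \mbox{}
\begin{enumerate}[\upshape (a)]
\item In spherical symmetry, is $\{r = 2m\}$ the only marginally trapped tube which bounds a core?
\item Without symmetry, does a marginally trapped tube still bound a core, and does this property select one tube?
\end{enumerate}
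\end{bsq}

To our knowledge, only partial results were available. The existence of non-symmetric cores is discussed in \cite{BS}, but it is left undecided there whether any of them is bounded by a marginally trapped tube. Senovilla~\cite{S1,S2} proposed a candidate for the preferred tube in a general spacetime. He reduced a part of (b) to a differential inequality on a leaf, which remained unsolved. Earlier, Ashtekar--Galloway~\cite{AG} had proved that no weakly trapped surface is contained in $D^-(H)\setminus H$ when $H$ is a regular dynamical horizon. However, the past domain of dependence $D^-(H)$ can be much smaller than the past of $H$. Other obstructions to trapped surfaces can be found in Dotti~\cite{Dot}.

In this paper we answer (a) in the negative. We answer (b) by showing that \emph{every} tube which satisfies the hypotheses below bounds a core.

Throughout, $(M,g)$ is a smooth, connected, globally hyperbolic spacetime of dimension at least three, and $\Ric(k,k) \ge 0$ for all null vectors $k$. A \emph{surface} is a connected embedded spacelike submanifold of codimension two. For a null normal $k$ of a surface $T$, the second fundamental form and the expansion are
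\[
   A_k(X,Y) = -g(\nabla_X Y, k), \qquad \theta_T(k) = \tr_T A_k .
\]
The surface is \emph{trapped} if $\theta_T(k) < 0$ for every future-directed null normal $k$. It is \emph{closed} if it is compact without boundary.

A \emph{tube} is a smooth embedded hypersurface $H \cong S \times \R$ whose leaves $S_t = S \times \{t\}$ are closed surfaces, together with two independent future-directed null normal fields $\ell$ (outgoing) and $\underline{\ell}$ (ingoing) of the leaves. Let $\theta$ and $\underline{\theta}$ be the corresponding expansions. The tube is \emph{marginally trapped} if $\theta = 0$ and $\underline\theta < 0$. If it is also spacelike, it is a \emph{dynamical horizon}. We set
\[
    W = |A_\ell|^2 + \Ric(\ell,\ell) \ge 0 \qquad \textup{on $H$}.
\]
When $\ell$ is transverse to $H$, the function $g(\ell, \partial_t)$ has no zero, and we orient $t$ so that
\begin{equation} \label{eq:orient}
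   g(\ell, \partial_t) > 0 .
\end{equation}
Thus $t$ increases outward where $H$ is spacelike, and toward the past where $H$ is timelike.

Being a core is a global property, so we have to say how the tube sits in $M$.

\begin{defn} \label{de:hor}
A tube $H$ satisfies the \emph{horizon condition} if the following hold.
\begin{enumeratei}
  \item \label{de:hor:1} $M \setminus H$ is the disjoint union of two connected open sets $P$ and $F$, with $P \subset J^-(H)$. The field $\ell$ is transverse to $H$ and points from $P$ to $F$.
  \item \label{de:hor:2} If $q', q \in H$ and $q \in J^+(q')$, then $t(q) \le t(q')$.
  \item \label{de:hor:3} For each closed trapped surface $T$, the function $t$ is bounded above on $J^+(T) \cap H$.
\end{enumeratei}
\end{defn}

If $H$ is spacelike, then \eqref{de:hor:2} follows from \eqref{de:hor:1}. Indeed, a future-directed causal curve can then cross $H$ only from $P$ to $F$, and so meets it at most once. Condition \eqref{de:hor:3} says that a trapped surface cannot signal to leaves arbitrarily far out, as one expects when the tube approaches the event horizon. Our main result allows $H$ to have any causal type.

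\begin{theorem} \label{th:core}
Let $H$ be a marginally trapped tube satisfying the horizon condition.
\begin{enumerate}[\upshape (1)]
\item \label{th:core:1} Every closed trapped surface meets $F$.
\item \label{th:core:2} If $p \in H$ and $W(p) > 0$, then for every neighborhood $U$ of $p$ in $M$ there is a closed trapped surface contained in $P \cup U$.
\item \label{th:core:3} If $\{W > 0\}$ is dense in $H$, then $H \cup F$ is a core.
\end{enumerate}
\end{theorem}

It is useful that $W$ may have zeros. In a four-dimensional vacuum spacetime, $W$ is the squared norm of the trace-free tensor $A_\ell$, which vanishes somewhere on every leaf diffeomorphic to a sphere.

Next, the boundary of a core can be moved inside an arbitrarily small set.

\begin{theorem} \label{th:flex}
Let $H$ be a dynamical horizon which satisfies the horizon condition and in which $\{W>0\}$ is dense. Let $W(p) > 0$, and let $U$ be a neighborhood of $p$ in $M$. Then there are uncountably many dynamical horizons, each of which coincides with $H$ outside $U$ and bounds a core not containing $p$.
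\end{theorem}

Hence no horizon of this kind is the only one which bounds a core. The following explicit case answers (a).

\begin{theorem} \label{th:vaidya}
Let $m \colon \R \to (0,\infty)$ be smooth and bounded, with $m' > 0$. Consider the Vaidya metric
\begin{equation} \label{eq:vaidya}
   g = -\Big(1 - \frac{2m(v)}{r}\Big) dv^2 + 2\, dv\, dr + r^2 g_{\mathbb{S}^2}
\end{equation}
on $\R \times (0,\infty) \times \mathbb{S}^2$, with $-\partial_r$ future-directed. This spacetime contains uncountably many dynamical horizons which bound cores and are not spherically symmetric.
\end{theorem}

Although cores do not distinguish one dynamical horizon from another, they do distinguish dynamical horizons from nearby hypersurfaces. For a spacelike tube $H$ with future unit normal $n$, and a small $f \in C^\infty_c(H)$, let
\[
    H_f = \{ \exp_x (f(x) n) : x \in H \}.
\]

\begin{theorem} \label{th:converse}
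Let $H$ be a dynamical horizon satisfying the horizon condition, and let $K \subset H$ be compact. There is $\delta > 0$ with the following property. If $f \in C^\infty(H)$ is supported in $K$, $\|f\|_{C^5} < \delta$, and the closed future side of $H_f$ is a core, then $H_f$ is a dynamical horizon.
\end{theorem}

This converse is local. We make no claim about cores whose boundaries are far from a dynamical horizon.

The proof of Theorem~\ref{th:core} \eqref{th:core:1} is a first contact argument, close to that of Ashtekar--Galloway~\cite{AG}. We slide a leaf along the tube until it touches the causal future of a given trapped surface, and compare expansions along the light ray which realizes the contact. For part \eqref{th:core:2}, the point is that a displacement along $\ell$ changes the expansion by a term of order zero. A displacement concentrated near $p$ therefore adds a potential to the stability operator and makes it invertible. In this way a linear equation replaces the differential inequality of \cite{S1}.

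Section~\ref{se:tubes} contains the proof of Theorem~\ref{th:core}. In Section~\ref{se:DH} we deform dynamical horizons and prove the other three theorems. The comparison principles for null expansions are proved in the Appendix.

\section{Tubes of Arbitrary Causal Type} \label{se:tubes}

In this section $H$ is a tube satisfying the horizon condition, and $Z = H \cup F$. The set $Z$ is the closure of $F$, so it is closed and connected. Its complement $P$ is connected as well.

\begin{lemma} \label{le:push}
If $P \cup H$ contains a closed trapped surface, then so does $P$.
\end{lemma}
\begin{proof}
Since $H$ is closed in $M$, the field $-\ell$ extends to a smooth vector field on $M$. Its integral curves cross $H$ only from $F$ to $P$. Hence the flow, for a short positive time, carries a given compact subset of $P \cup H$ into $P$. A closed trapped surface remains trapped under a $C^2$-small deformation.
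\end{proof}

The next proposition assumes only an inequality for $\theta$. This will be needed for Theorem~\ref{th:converse}.

\begin{prop} \label{pr:slide}
If $\theta \ge 0$ on $H$, then every closed trapped surface meets $F$. In particular, $Z$ is an obstacle.
\end{prop}
\begin{proof}
Otherwise, by Lemma~\ref{le:push}, there is a closed trapped surface $T \subset P$. The set $J^+(T) \cap H$ is nonempty because $P \subset J^-(H)$. It is closed because $T$ is compact and $M$ is globally hyperbolic. Since $t \colon H \to \R$ is proper, condition \eqref{de:hor:3} shows that $t$ attains a maximum $t_0$ on this set.

Take a future-directed causal curve from $T$ to $S_{t_0}$, and let $q$ be its first point on $H$. Condition \eqref{de:hor:2} gives $t(q) \ge t_0$, so $q \in S_{t_0}$. Let $\gamma$ be the part of the curve from $T$ to $q$. Then $\gamma \setminus \{q\} \subset P$. We also have
\[
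    I^+(T) \cap S_{t_0} = \emptyset ,
\]
since otherwise the open set $I^+(T)$ would meet leaves with $t > t_0$. By Lemma~\ref{le:compare}, $\gamma$ can be parametrized on $[0,1]$ as a null geodesic normal to $T$ and to $S_{t_0}$, and
\begin{equation} \label{eq:compare}
    0 > \theta_T(\gamma'(0)) \ge \theta_{S_{t_0}}(\gamma'(1)).
\end{equation}
As $\theta \ge 0$, the vector $\gamma'(1)$ is not a multiple of $\ell$. It is therefore a positive multiple of $\underline\ell$.

It remains to exclude this direction. Since $\ell$ is transverse to $H$, the map $(x,\sigma) \mapsto \exp_x(\sigma \ell)$ is a diffeomorphism from a neighborhood of $(q,0)$ in $H \times \R$ onto a neighborhood of $q$ in $M$. After shrinking these neighborhoods, $P$ corresponds to $\sigma < 0$. Define $u$ near $q$ by
\[
   u(\exp_x(\sigma\ell)) = t(x).
\]
At $q$, the differential $du$ vanishes on $T_qS_{t_0} \oplus \R\ell = \ell^\perp$, and $du(\partial_t) = 1$. By \eqref{eq:orient}, $du$ is a positive multiple of $g(\ell,\cdot)$ there. Since $g(\ell,\underline\ell)<0$, we get $du(\gamma'(1)) < 0$. Thus a point $y$ of $\gamma$ slightly before $q$ satisfies $u(y) > t_0$. As $y \in P$, we have $y = \exp_x(\sigma\ell)$ with $\sigma < 0$. Then
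\[
    x \in J^+(y) \subset J^+(T) \qquad \textup{and} \qquad t(x) = u(y) > t_0 ,
\]
contrary to the choice of $t_0$.
\end{proof}

Now assume that $H$ is marginally trapped. Fix a leaf $S_t$, and let $Y$ be the component of $\partial_t$ normal to it. The fields $Y$ and $\ell$ span the normal bundle of $S_t$, and $Y$ is tangent to $H$. We use the first variation formula of Andersson--Mars--Simon~\cite{AMS2}. If a closed surface with $\theta = 0$ is deformed with normal velocity $V = aY + b\ell$, then
\begin{equation} \label{eq:var}
    \delta_V \theta = L_t a - W b, \qquad L_t a = - g(Y,\ell)\, \Delta a + X(a) + c_0\, a .
\end{equation}
Here $\Delta$ is the Laplacian of $S_t$, while the vector field $X$ and the function $c_0$ on $S_t$ are smooth and independent of $a$ and $b$. Because $\theta=0$, neither tangential velocities nor the scaling of the null normal on the deformed surfaces affect this derivative.

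The leaves of $H$ form a deformation with normal velocity $Y$ along which $\theta$ stays zero. Hence $L_t 1 = 0$, that is,
\begin{equation} \label{eq:c0}
    c_0 = 0 .
\end{equation}
By \eqref{eq:orient}, $L_t$ is elliptic. As a map $C^{2,\alpha}(S_t) \to C^{0,\alpha}(S_t)$, $0<\alpha<1$, it is Fredholm of index zero.

\begin{prop} \label{pr:pierce}
Let $H$ be marginally trapped, let $W(p) > 0$, and let $U$ be an open neighborhood of $p$ in $M$. Then the leaf through $p$ has arbitrarily small smooth deformations which are trapped and contained in $P \cup U$.
\end{prop}
\begin{proof}
Let $S_t$ be the leaf through $p$. Choose a smooth function $\chi \ge 0$ on $S_t$, not identically zero, with
\[
    \supp \chi \subset U \cap \{W > 0\}.
\]
Suppose that $(L_t + \chi) a = 0$. By \eqref{eq:c0} and the strong maximum principle, $a$ is constant. Then $\chi a = 0$, so $a = 0$. Since the index is zero, $L_t + \chi$ is invertible. Let $a$ be the smooth solution of
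\[
    (L_t + \chi)\, a = -1 - W ,
\]
and put
\[
    b = -1 - \frac{\chi a}{W},
\]
where the quotient is extended by zero outside $\supp\chi$. The function $b$ is smooth. For $V = aY + b\ell$, formula \eqref{eq:var} gives
\[
    \delta_V \theta = (-1 - W - \chi a) + (W + \chi a) = -1 .
\]
Let $T_s = \{\exp_x (sV) : x \in S_t\}$. Its outgoing expansion is $-s + O(s^2)$ and its ingoing expansion is $\underline\theta + O(s)$. Thus $T_s$ is a closed trapped surface for all small $s > 0$.

To locate $T_s$, let $\rho$ be a defining function of $H$ near $S_t$ which is negative on $P$. Then $d\rho(Y) = 0$ and $d\rho(\ell) > 0$. On the compact set $\{\chi = 0\}$ we have $b = -1$, and so
\[
    \rho(\exp_x(sV)) = - s\, d\rho(\ell) + O(s^2) < 0
\]
for all small $s>0$, uniformly in $x$. This part of $T_s$ lies in $P$. The remaining part lies over the compact set $\supp\chi \subset U$, and it stays in $U$ for small $s$.
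\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:core}]
Parts \eqref{th:core:1} and \eqref{th:core:2} follow from Propositions~\ref{pr:slide} and~\ref{pr:pierce}. In particular, $Z$ is an obstacle.

For \eqref{th:core:3}, let $Z' \subset Z$ be an obstacle. Suppose that some $p \in H$ with $W(p) > 0$ is not in $Z'$. Part \eqref{th:core:2}, with $U = M \setminus Z'$, gives a closed trapped surface disjoint from $Z'$, which is impossible. Since $Z'$ is closed and $\{W>0\}$ is dense, it follows that $H \subset Z'$. Therefore
\[
    M \setminus Z' = P \cup (F \setminus Z')
\]
is a union of two disjoint open sets. It is connected and $P \neq \emptyset$, so $F \subset Z'$. Hence $Z' = Z$.
\end{proof}

\begin{remark} \label{re:def}
Some clause is needed in the definition of a core to prevent one from cutting cavities out of its interior. In \cite{BS} it is required that each point of $\partial Z$ be connected, in the closure of $M \setminus Z$, to the boundary of the union of all closed trapped surfaces. We have required instead that $M \setminus Z$ be connected. Parts \eqref{th:core:1} and \eqref{th:core:2} of Theorem~\ref{th:core} are the two properties on which the spherically symmetric result of \cite{BS} rests, and they do not involve this clause. Without it, the proof above still shows that a closed subset of $Z$ which meets all closed trapped surfaces contains the whole boundary $H$.
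\end{remark}

\section{Dynamical Horizons} \label{se:DH}

On a spacelike tube we take $\ell = n + \nu$ and $\underline\ell = n - \nu$, where $\nu = \nabla t/|\nabla t|$ is computed in the induced metric. The tube structure is then determined by the function $t$. Let us first check that the horizon condition survives small deformations with compact support.

\begin{lemma} \label{le:graph}
Let $H$ be a spacelike tube satisfying the horizon condition, and let $K \subset H$ be compact. Let $f \in C^\infty(H)$ be supported in $K$ and sufficiently small in $C^1$. Then $H_f$ is spacelike, and it satisfies the horizon condition for every tube structure which agrees with that of $H$ outside a compact set. If $f \ge 0$ and $f \not\equiv 0$, then its closed future side $H_f \cup F_f$ is properly contained in $H \cup F$.
\end{lemma}
\begin{proof}
Choose a relatively compact open set $K' \supset K$ in $H$, and $\varepsilon > 0$, so that $(x,\sigma) \mapsto \exp_x(\sigma n)$ embeds $K' \times (-\varepsilon,\varepsilon)$ in $M$. In this collar $P = \{\sigma < 0\}$. For small $f$ the graph $H_f$ is spacelike, and it is the image of $H$ under a diffeomorphism of $M$ which is supported in the collar and preserves the normal geodesics. Let $P_f$ and $F_f$ be the images of $P$ and $F$. They are open and connected. The set $P_f$ equals $\{\sigma < f(x)\}$ in the collar and agrees with $P$ elsewhere, which proves the last assertion. Every future-directed causal vector along $H_f$ points from $P_f$ to $F_f$.

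We next show that $P_f \subset J^-(H_f)$. A point of $P_f$ in the collar reaches $H_f$ along a normal geodesic. Any other point of $P_f$ lies in $P$, so a future-directed causal curve joins it to some $q \in H$. If $q \notin P_f$, this curve meets $H_f$. If $q \in P_f$, then $q$ lies in the collar and the first case applies to $q$.

This proves \eqref{de:hor:1}, and \eqref{de:hor:2} follows because $H_f$ is spacelike. Condition \eqref{de:hor:3} is not affected by a change of $H$ and $t$ on a compact set.
\end{proof}

To produce new horizons, we change the leaves within $H$ and then follow their outgoing light rays to the points where the expansion vanishes. This is the way in which Bousso~\cite{Bou} associates a screen with a null foliation.

\begin{proof}[Proof of Theorem~\ref{th:flex}]
We may assume that $U$ is open. Choose $\eta \in C_c^\infty(H)$, supported in $U \cap \{W > 0\}$, with a nondegenerate local minimum at $p$. For small $s$, the function $t_s = t + s\eta$ defines another tube structure on $H$. Let $\ell_s$ be its outgoing null normal and $\vartheta_s$ its outgoing expansion. Then $\vartheta_0 = 0$, and $\vartheta_s = 0$ outside $\supp\eta$.

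The expansion $\vartheta_s$ is the mean curvature of a level set of $t_s$ in $H$, plus the trace over that level set of the second fundamental form of $H$. Since $d\eta(p) = 0$, we obtain
\begin{equation} \label{eq:atp}
    \ell_s(p) = \ell(p), \qquad \vartheta_s(p) = \beta s, \qquad
    \beta = \frac{\tr_{S_{t(p)}} \nabla^2 \eta}{|\nabla t|}(p) > 0 .
\end{equation}

Each level set of $t_s$ generates, near $H$, a null hypersurface in the direction $\ell_s$. Let $\Theta(s,x,\sigma)$ be its expansion at $\exp_x(\sigma \ell_s)$, taken with respect to the velocity of this geodesic. The function $\Theta$ is smooth, and $\Theta(s,x,0) = \vartheta_s(x)$. The Raychaudhuri equation \eqref{eq:ray} gives
\[
    \partial_\sigma \Theta(0,x,0) = - W(x),
\]
which is negative on a compact neighborhood of $\supp\eta$. On this neighborhood the implicit function theorem yields, for small $s$, a unique small solution $\sigma = \sigma_s(x)$ of $\Theta(s,x,\sigma) = 0$. It is smooth in $(s,x)$. By uniqueness, $\sigma_0 = 0$, and $\sigma_s = 0$ outside $\supp\eta$. Extend $\sigma_s$ by zero and put
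\[
    \Phi_s(x) = \exp_x\big(\sigma_s(x)\, \ell_s(x)\big), \qquad H^s = \Phi_s(H).
\]

The map $\Phi_s$ is the inclusion outside $\supp\eta$, and it converges smoothly to the inclusion as $s \to 0$. So for small $s$ the hypersurface $H^s$ agrees with $H$ outside $U$, and it is a graph to which Lemma~\ref{le:graph} applies. We give it the leaves $\Phi_s(\{t_s = \textup{const}\})$. Each of them is a cross-section of one of the above null hypersurfaces, so its outgoing expansion is $\Theta = 0$. By continuity, the ingoing expansion remains negative, and $W$ remains positive on $\Phi_s(\supp\eta)$. Thus $H^s$ is a dynamical horizon satisfying all the hypotheses of Theorem~\ref{th:core}, and its closed future side is a core.

Finally, \eqref{eq:atp} gives
\[
    \frac{\partial \sigma_s(p)}{\partial s}\Big|_{s=0} = \frac{\beta}{W(p)} > 0 .
\]
The fixed null geodesic $\sigma \mapsto \exp_p(\sigma\ell)$ crosses $H^s$ exactly once, at $\sigma = \sigma_s(p)$, from the past side to the future side. Hence for small $s > 0$ the horizons $H^s$ are pairwise distinct, and $p$ lies strictly on the past side of each.
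\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:vaidya}]
We verify the hypotheses of Theorem~\ref{th:flex}. The Ricci tensor of \eqref{eq:vaidya} is $2m' r^{-2}\, dv^2$, which is nonnegative. The round spheres have the future-directed null normals
\[
    k = \partial_v + \frac12\Big(1 - \frac{2m}{r}\Big)\partial_r, \qquad \underline{k} = -\partial_r ,
\]
with expansions $(1 - 2m/r)/r$ and $-2/r$. A future-directed causal vector has nonpositive inner product with both of them. Hence, along every future-directed causal curve,
\begin{equation} \label{eq:cone}
    \dot v \ge 0, \qquad \dot r \le \frac12\Big(1 - \frac{2m}{r}\Big)\dot v .
\end{equation}

The function $v - r$ has timelike gradient, so the spacetime is strongly causal. By \eqref{eq:cone} and $m'>0$, once a causal curve has entered $\{r < 2m\}$, it stays there and $r$ does not increase. So on any future-directed causal curve from $x$ to $y$ we have $v(x) \le v \le v(y)$ and
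\[
    \min\{ r(y),\, 2m(v(x)) \} \le r \le r(x) + \tfrac12\big(v(y) - v(x)\big).
\]
Thus causal diamonds are relatively compact. Together with strong causality, this implies global hyperbolicity (see \cite{BEE}).

Let $H = \{r = 2m(v)\}$ and $t = v$. The induced metric is $4m'\,dv^2 + r^2 g_{\mathbb{S}^2}$, so $H$ is a dynamical horizon. On $H$ we have $g(k,\partial_t) = 2m' > 0$ and $\Ric(k,k)>0$, which give \eqref{eq:orient} and $W > 0$. Condition \eqref{de:hor:1} holds with $P = \{r > 2m\}$ and $F = \{r < 2m\}$, since the ingoing radial ray from any point of $P$ reaches $H$. Condition \eqref{de:hor:2} is then automatic.

To check \eqref{de:hor:3}, let $T$ be a closed trapped surface, and fix $v_0 < \min_T v$. The outgoing radial rays solve
\begin{equation} \label{eq:outray}
    \frac{dr}{dv} = \frac12\Big(1 - \frac{2m(v)}{r}\Big).
\end{equation}
The ray through a point with $v > v_0$ extends backward to $v = v_0$, because on this interval $r$ increases in the backward direction whenever $r < 2m(v_0)$. Let $u$ be the value of $r$ at which it arrives. Then $u$ is smooth on $\{v > v_0\}$, with $\partial_r u > 0$ and $\nabla u = (\partial_r u)\, k$. In particular, its level sets are null, and $u$ does not increase along future-directed causal curves.

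Let $x_0$ be a maximum point of $u$ on $T$. By Lemma~\ref{le:touch},
\[
    \frac1r\Big(1 - \frac{2m}{r}\Big) \le \theta_T(k) < 0 \qquad \textup{at $x_0$}.
\]
Hence the right side of \eqref{eq:outray} stays below a negative constant on the future part of the ray through $x_0$. This ray therefore reaches $r = 0$ at a finite value $v = v_*$. The rays with smaller $u$ lie below it, and they end no later. Consequently
\[
    J^+(T) \subset \{ v > v_0,\ u \le u(x_0) \} \subset \{ v < v_* \},
\]
which proves \eqref{de:hor:3}.

Now apply Theorem~\ref{th:flex} with a neighborhood $U$ which contains no entire round sphere. For each of the resulting horizons $H^s$, the set $H \setminus H^s$ contains $p$ and is contained in $U$. It is not invariant under rotations, and so neither is $H^s$.
\end{proof}

For the converse we foliate $H_f$ by surfaces of constant expansion. Such foliations were used by Galloway~\cite{G2} near a single marginally outer trapped surface.

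\begin{lemma} \label{le:fol}
Let $H$ be a dynamical horizon and let $K \subset H$ be compact. If $f \in C^\infty(H)$ is supported in $K$ and sufficiently small in $C^5$, then $H_f$ has a tube structure which agrees with that of $H$ outside a compact set, and for which $\underline\theta < 0$ and $\theta$ is constant on each leaf.
\end{lemma}
\begin{proof}
Write $H = S \times \R$, and choose a compact interval $I$ whose interior contains $t(K)$. Let $C^{2,\alpha}_0(S)$ be the space of $C^{2,\alpha}$ functions with mean zero for a fixed smooth positive measure on $S$. For $t \in I$ and small $w \in C^{2,\alpha}_0(S)$, carry the surface $\{(x, t + w(x)) : x \in S\}$ from $H$ to $H_f$ along the normal geodesics. Let $\theta(f,t,w) \in C^{0,\alpha}(S)$ be the outgoing expansion of its image. We solve
\begin{equation} \label{eq:const}
    \theta(f,t,w) - c = 0
\end{equation}
for $(w,c) \in C_0^{2,\alpha}(S) \times \R$.

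The value of $\theta(f,t,w)$ at $x$ is a smooth function of $t$, of the $2$-jet of $w$ at $x$, and of the $2$-jet of $f$ at $(x, t + w(x))$. Hence the left side of \eqref{eq:const} is a $C^1$ map of $(f,t,w,c)$ when $f$ is measured in $C^5$. It vanishes at $(0,t,0,0)$. By \eqref{eq:var}, its derivative in $(w,c)$ at this point is
\[
    (w,c) \longmapsto L_t w - c .
\]
This operator has index zero. If $L_t w = c$, then evaluation at a maximum and at a minimum of $w$, together with \eqref{eq:c0}, gives $c = 0$. By the strong maximum principle $w$ is constant, and hence zero. So the operator is an isomorphism.

By the implicit function theorem and the compactness of $I$, equation \eqref{eq:const} has a unique small solution $(w_t, c(t))$ for all $t \in I$ and all small $f$. The solution is $C^1$ in $(f,t)$, and it vanishes for $f = 0$. Thus $|\partial_t w_t| < 1/2$ for small $f$, and the corresponding surfaces have $\underline\theta < 0$. For smooth $f$ the equation is smooth in $(t,w,c)$, so $w_t(x)$ is smooth in $(x,t)$ by elliptic regularity.

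If $t \in I \setminus t(K)$, then $f$ vanishes near $S_t$, and uniqueness gives $w_t = 0$ and $c(t)=0$. We may therefore extend both by zero to all $t \in \R$. The map $(x,t) \mapsto (x, t + w_t(x))$ is a diffeomorphism of $S \times \R$, equal to the identity outside a compact set. It defines the required tube structure on $H_f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:converse}]
Choose $\delta$ so that Lemmas~\ref{le:graph} and~\ref{le:fol} apply. Then $H' = H_f$ is a spacelike tube which satisfies the horizon condition, with $\underline\theta < 0$ and $\theta = c(t)$. Let $Z'$ be its closed future side, which is a core by hypothesis. We have to show that $c \equiv 0$.

If $c(t) < 0$ for some $t$, the corresponding leaf is trapped. Lemma~\ref{le:push} then gives a closed trapped surface disjoint from $Z'$, which is impossible. Thus $c \ge 0$.

Suppose that $c$ is positive somewhere. Choose $h \in C_c^\infty(H')$ with $h \ge 0$, $h \not\equiv 0$, and $\supp h \subset \{\theta > 0\}$. Carry the leaves of $H'$ to the graph $H'' = (H')_{sh}$ along the normal geodesics. For small $s > 0$, the outgoing expansion remains positive over $\supp h$ and is unchanged elsewhere. So $\theta \ge 0$ on $H''$. By Lemma~\ref{le:graph} and Proposition~\ref{pr:slide}, the closed future side of $H''$ is an obstacle which is properly contained in $Z'$. This contradicts the minimality of $Z'$. Hence $c \equiv 0$, and $H_f$ is a dynamical horizon.
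\end{proof}

\section{Appendix: Comparison of Null Expansions}

The two lemmas below are weak forms of the maximum principle for null hypersurfaces; compare Galloway~\cite{G1} and Ashtekar--Galloway~\cite{AG}. We include the proofs in order to fix the signs and to account for focal points.

Let $N$ be a smooth null hypersurface with future-directed null generator $k$. All surfaces contained in $N$ through a given point have the same expansion with respect to $k$ at that point. We denote it by $\theta_N(k)$. Along an affinely parametrized generator, the Raychaudhuri equation reads
\begin{equation} \label{eq:ray}
    \frac{d}{d\sigma}\,\theta_N(k) = - |A_k|^2 - \Ric(k,k) \le 0 .
\end{equation}

\begin{lemma} \label{le:touch}
Let $N$ be a null hypersurface which is a level set of a smooth function $u$, and let $k = \nabla u$ be future-directed along $N$. If the restriction of $u$ to a surface $T$ has a local maximum at $x \in T \cap N$, then $k$ is normal to $T$ at $x$, and
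\[
    \theta_T(k) \ge \theta_N(k) \qquad \textup{at $x$}.
\]
\end{lemma}
\begin{proof}
The first derivatives of $u|_T$ vanish at $x$, so $T_xT \subset k^\perp = T_xN$. Let $\{e_i\}$ be an orthonormal frame of $T$. At $x$ we have
\[
   0 \ge \Delta_T u = \sum_i \nabla^2 u(e_i,e_i) + \sum_i g\big((\nabla_{e_i}e_i)^\perp, k\big) = \theta_N(k) - \theta_T(k). \qedhere
\]
\end{proof}

\begin{lemma} \label{le:compare}
Let $T$ and $\Sigma$ be disjoint surfaces with $I^+(T) \cap \Sigma = \emptyset$, and let $\gamma$ be a future-directed causal curve from $T$ to $\Sigma$. Then $\gamma$ can be parametrized on $[0,1]$ as a null geodesic normal to both surfaces, and
\[
    \theta_T(\gamma'(0)) \ge \theta_\Sigma(\gamma'(1)).
\]
\end{lemma}
\begin{proof}
We use the following result \cite[Chapter 10, Theorem 51]{ON}. A causal curve from a spacelike submanifold to a point can be deformed to a timelike curve from the submanifold to that point, unless it is a normal null geodesic with no focal point before its endpoint. Apply this to $T$, and then to $\Sigma$ with the time orientation reversed. It follows that $\gamma$ is a null geodesic normal to both surfaces, and that neither surface has a focal point in the interior of $\gamma$.

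Let $y = \gamma(1/2)$ and $k = \gamma'(1/2)$. The normal null geodesics of $T$ close to $\gamma$ sweep out a smooth immersed null hypersurface along $\gamma|_{[0,1/2]}$. Those of $\Sigma$ do the same along $\gamma|_{[1/2,1]}$. Let $N_T \subset J^+(T)$ and $N_\Sigma \subset J^-(\Sigma)$ be small embedded pieces of these hypersurfaces around $y$. By \eqref{eq:ray},
\begin{equation} \label{eq:ends}
    \theta_T(\gamma'(0)) \ge \theta_{N_T}(k), \qquad \theta_{N_\Sigma}(k) \ge \theta_\Sigma(\gamma'(1)).
\end{equation}

Let $u$ be a defining function of $N_\Sigma$ near $y$ with $\nabla u(y) = k$. Near $y$, the function $u$ decreases strictly along a fixed future-directed timelike vector field. So every point close to $y$ with $u > 0$ lies in $I^-(N_\Sigma) \subset I^-(\Sigma)$. Such a point cannot belong to $J^+(T)$. Hence $u \le 0$ on $N_T$ near $y$, while $u(y) = 0$. Lemma~\ref{le:touch}, applied to a surface in $N_T$ through $y$, gives $\theta_{N_T}(k) \ge \theta_{N_\Sigma}(k)$. Together with \eqref{eq:ends}, this proves the lemma.
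\end{proof}

\end{document}
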